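\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\dv}{\underline{d}}
\newcommand{\Z}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Zero sets of semi-invariants for quivers via quotient representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\H{o}rincz proved that the nullcone of a quiver with a large prehomogeneous dimension vector is a reduced, irreducible complete intersection, and that orbit closures of codimension $1$ for Dynkin quivers have rational singularities. We give short proofs of both theorems, starting from one dimension count for representations with a given quotient. No tilting modules, reflection functors or $b$-functions are needed. The same arguments show that the nullcone is eventually normal, and confirm L\H{o}rincz's conjecture on orbit closures of codimension $1$ for arbitrary quivers without oriented cycles.
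\end{abstract}

\section*{Introduction}

Following work of Chang and Weyman \cite{CW}, Riedtmann and Zwara showed that the nullcone of a prehomogeneous dimension vector is irreducible and a set-theoretic complete intersection once the summands of the generic representation have large multiplicities \cite{RZ1}. They found explicit bounds in the tame case \cite{RZ2}. L\H{o}rincz \cite{L} proved two main results about its singularities and those of related zero sets. The first is that the nullcone is eventually reduced \cite[Theorem 2.7]{L}, with a precise bound for Dynkin quivers \cite[Theorem 2.10]{L}. The second is that orbit closures of codimension $1$ have rational singularities for Dynkin quivers, and eventually for extended Dynkin quivers \cite[Theorems 3.5, 3.7]{L}. We reprove these four statements. As in \cite{L}, the starting point is Schofield's list of generating semi-invariants. No result of \cite{L,LW,RS,RZ1,RZ2} is assumed.

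Section \ref{sec:red} treats reducedness. The proof in \cite{L}, including the shorter variant in \cite[Remark 2.8]{L}, rests on the theorem of \cite{RZ1} and on exact sequences from \cite{RS} attached to the Bongartz completion. These are used to build tangent vectors for the Jacobian criterion. We apply the same criterion, but observe that it holds as soon as one natural map is surjective. A dimension count of the kind used in \cite{S2,RZ1} shows that this happens outside codimension $2$, and Theorem \ref{thm:red} follows at once, irreducibility included. The Dynkin bound is Theorem \ref{thm:bound}.

Section \ref{sec:rat} treats rational singularities. The proof in \cite{L} uses Saito's criterion, the reflection formula for $b$-functions from \cite{Lb}, and the stability results of \cite{RS}. For Dynkin quivers, L\H{o}rincz and Weyman \cite{LW} gave a second proof, covering all $1$-step orbit closures, through Bott's theorem and estimates for Littlewood--Richardson products. We use the same incidence variety as \cite{LW}, which goes back to \cite{S2,Re}, but we compute no cohomology. Comparing two characters shows that the residue form of the hypersurface pulls back to a ratio of two determinants (Proposition \ref{prop:ratio}). The denominator is the discriminant studied by Buchweitz and Mond \cite{BM}, and one only has to see that it divides the numerator. This gives Theorems \ref{thm:dynkin} and \ref{thm:any}; the latter is \cite[Conjecture 1]{L}. For other uses of the canonical bundle of such resolutions, see \cite{BFMT}.

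\begin{notation}
The field $k$ is algebraically closed, and its characteristic is arbitrary until Section \ref{sec:rat}. Quivers are finite and have no oriented cycles. Dynkin quivers may be disconnected. The codimension of a constructible set is that of its closure. Results of \cite{L} are numbered as in the arXiv version.
\end{notation}

\section{Preliminaries}\label{sec:pre}

Let $Q$ be a quiver with vertex set $Q_0$ and arrows $a:ta\to ha$. For $Q_0$-graded vector spaces $V,W$ with dimension vectors $\dv(V),\dv(W)$, put
\[C^0(V,W)=\bigoplus_{x}\Hom_k(V(x),W(x)),\qquad C^1(V,W)=\bigoplus_{a}\Hom_k(V(ta),W(ha)).\]
The Euler form is $\langle\dv(V),\dv(W)\rangle=\dim C^0(V,W)-\dim C^1(V,W)$, and we write $q(\gamma)=\langle\gamma,\gamma\rangle$. If $V,W$ are representations, then $\Hom(V,W)$ and $\Ext(V,W)$ are the kernel and cokernel of
\[d^V_W:C^0(V,W)\to C^1(V,W),\qquad \phi\mapsto\big(\phi(ha)V(a)-W(a)\phi(ta)\big)_a.\]
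In particular, $\Ext(V,-)$ preserves surjections. When $\langle\dv(V),\dv(W)\rangle=0$, we set $c(V,W)=\det d^V_W$.

The group $G=\GL(\alpha)$ acts on $\Rep(Q,\alpha)=C^1(k^\alpha,k^\alpha)$. The orbit of $V$ has tangent space $\operatorname{im}d^V_V$ and codimension $\dim\Ext(V,V)$. If $Q$ is Dynkin, then $q$ is positive definite and there are finitely many orbits. Moreover, each indecomposable $A$ is determined by $\dv(A)$ and has $\End(A)=k$, $\Ext(A,A)=0$. In type $\mathbb A$, the $\Ext$ space between two indecomposables has dimension at most $1$. See \cite{ASS} for background.

From now on $T_1,\dots,T_m$ are pairwise non-isomorphic indecomposables with $\Ext(T_i,T_j)=0$ for all $i,j$, and
\[T=T_1^{\oplus\lambda_1}\oplus\dots\oplus T_m^{\oplus\lambda_m},\qquad \alpha=\dv(T),\qquad \lambda=\min_i\lambda_i\geq1.\]
So $T$ has a dense orbit. Every prehomogeneous dimension vector arises in this way, in particular every non-zero dimension vector of a Dynkin quiver. We replace $Q$ by the support of $T$, which does not change $\Rep(Q,\alpha)$. Let $T^\perp$ be the category of representations $U$ with $\Hom(T,U)=\Ext(T,U)=0$. It is closed under kernels, cokernels and extensions, and does not depend on the $\lambda_i$.

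\begin{theorem}[{\cite[Theorems 2.5, 4.3]{S1}}]
The category $T^\perp$ is equivalent to the category of representations of a quiver with $r=|Q_0|-m$ vertices and no oriented cycles. If $S_1,\dots,S_r$ are its simple objects, then the functions $f_j=c(-,S_j)$ freely generate the algebra of semi-invariants on $\Rep(Q,\alpha)$.
\end{theorem}

Thus $\dim\Hom(S_i,S_j)=\delta_{ij}$ and $\Ext(S_j,S_j)=0$. Because of the dense orbit, semi-invariants of equal weight are proportional. Hence each one is homogeneous and, up to a scalar, a monomial in the $f_j$. As $G$ is connected, factors of semi-invariants are semi-invariants. So the $f_j$ are irreducible, and they define all the $G$-stable irreducible hypersurfaces.

For $J\subset\{1,\dots,r\}$, let $\Z_J$ be the \emph{scheme} defined by the $f_j$ with $j\in J$, and put $S_J=\bigoplus_{j\in J}S_j$. The nullcone is $\Z(Q,\alpha)=\Z_{\{1,\dots,r\}}$. All our statements are trivial for $r=0$, so we assume $r\geq1$.

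We will differentiate determinants by the following rule, which is checked on $\operatorname{diag}(0,1,\dots,1)$.

\begin{lemma}\label{lem:det}
Let $D$ be a square matrix with kernel $kv\neq0$. Under a suitable identification $\operatorname{coker}D\cong k$, the differential of $\det$ at $D$ sends $D'$ to the class of $D'v$.
\end{lemma}

Next, given a dimension vector $\gamma\leq\alpha$, fix a graded subspace $K\subset k^\alpha$ with quotient $k^\gamma$. Let $P\subset G$ be its stabilizer. Let $E\subset\Rep(Q,\alpha)$ be the linear space of those $X$ for which $K$ is a subrepresentation, and write $\overline X=X/K\in\Rep(Q,\gamma)$. The smooth irreducible variety $Y_\gamma=G\times_PE$ parametrizes representations together with a quotient of dimension vector $\gamma$. The projection $\pi:Y_\gamma\to\Rep(Q,\alpha)$ is proper. Writing $\mathfrak g,\mathfrak p$ for the Lie algebras, we have isomorphisms of $P$-modules
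\begin{equation}\label{eq:blocks}
\mathfrak g/\mathfrak p\cong C^0(K,k^\gamma),\qquad \Rep(Q,\alpha)/E\cong C^1(K,k^\gamma).
\end{equation}

\begin{lemma}[cf.\ \cite{S2,RZ1}]\label{lem:count}
In $\Rep(Q,\alpha)$, the set of representations having a quotient
\begin{itemize}
\item[(a)] of dimension vector $\gamma$ has codimension at least $q(\gamma)-\langle\alpha,\gamma\rangle$;
\item[(b)] isomorphic to a given $M$ has codimension at least $\dim\End(M)-\langle\alpha,\dv(M)\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{eq:blocks}), $\dim Y_\gamma=\dim\Rep(Q,\alpha)+\langle\alpha-\gamma,\gamma\rangle$, which gives (a). For (b), take $\gamma=\dv(M)$. The map $X\mapsto\overline X$ is a linear surjection, so the condition $\overline X\cong M$ lowers the dimension by a further $\dim\Ext(M,M)=\dim\End(M)-q(\gamma)$.
\end{proof}

\section{On reducedness and normality of the nullcone}\label{sec:red}

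Let $\mu$ be the minimum of $q(\gamma)$ over the finitely many non-zero $\gamma\in\nat^{Q_0}$ with $\gamma\leq2\sum_j\dv(S_j)$. It does not depend on the $\lambda_i$. We have $\mu\leq q(\dv(S_1))=1$, with equality if $Q$ is Dynkin.

\begin{definition}
A point $X\in\Z_J$ is \emph{$J$-good} if for each $j\in J$ the space $\Hom(X,S_j)$ is spanned by one map $\phi_j$, and $(\phi_j)_{j\in J}:X\to S_J$ is surjective.
\end{definition}

\begin{proposition}\label{prop:good}
At a $J$-good point the differentials $df_j$, $j\in J$, are linearly independent. Every other point $X$ of $\Z_J$ satisfies one of the following:
\begin{itemize}
\item[(i)] $X$ has a quotient $U\subset S_J^{\oplus2}$ with $\Ext(T,U)\neq0$;
\item[(ii)] $X$ has a quotient isomorphic to $S_J\oplus S_i$ for some $i\in J$.
\end{itemize}
In $\Rep(Q,\alpha)$, condition {\rm(i)} has codimension at least $\lambda+\mu$, and {\rm(ii)} at least $|J|+3$.
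\end{proposition}

\begin{proof}
Let $X$ be $J$-good and let $\xi\in C^1(X,X)$ be a tangent vector. By Lemma \ref{lem:det}, $df_j(\xi)$ is the class of $\phi_j\xi$ in $\Ext(X,S_j)\cong k$. As $X\to S_J$ is surjective, so is the induced map $C^1(X,X)\to C^1(X,S_J)$. Hence $(df_j)_{j\in J}$ maps onto $k^J$.

Now let $X\in\Z_J$ be a point that is not $J$-good. Choose a non-zero map $X\to S_j$ for each $j\in J$. If $\dim\Hom(X,S_i)\geq2$ for some $i\in J$, choose for one such $i$ a second map, independent of the first. Together they give $\phi:X\to S'$, where $S'$ is $S_J$ or $S_J\oplus S_i$. Its image $U$ has $\Hom(T,U)=0$, so either (i) holds or $U\in T^\perp$. In the latter case $U$ is a subobject of the semisimple object $S'$ of $T^\perp$. If it were proper, it would be killed by a non-zero map $S'\to S_j$, giving a linear relation among the chosen maps to $S_j$. So $\phi$ is surjective. As $X$ is not $J$-good, $S'\neq S_J$, and (ii) holds.

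In (i) we have $\langle\alpha,\dv(U)\rangle=-\sum_i\lambda_i\dim\Ext(T_i,U)\leq-\lambda$. In (ii) we have $\langle\alpha,\dv(S_J\oplus S_i)\rangle=0$ and $\dim\End(S_J\oplus S_i)=|J|+3$. Lemma \ref{lem:count} gives both bounds.
\end{proof}

We can now prove \cite[Theorem 2.7]{L}, with normality added.

\begin{theorem}\label{thm:red}
Put $N=r+2-\mu$, a positive integer depending only on $T_1,\dots,T_m$. If $\lambda_i\geq N$ for all $i$, then each $\Z_J$, and in particular the nullcone $\Z(Q,\alpha)$, is a reduced, irreducible and normal complete intersection.
\end{theorem}

\begin{proof}
Every component of $\Z_J$ has codimension at most $|J|$ in $\Rep(Q,\alpha)$. By Proposition \ref{prop:good}, the scheme $\Z_J$ is smooth of codimension $|J|$ outside a set of codimension at least $|J|+2$ in $\Rep(Q,\alpha)$. So it is a complete intersection and is regular in codimension $1$. By Serre's criterion \cite[Theorem 18.15]{E} it is reduced and normal. Being a cone, it is connected, and hence irreducible.
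\end{proof}

For Dynkin quivers, reducedness holds under a smaller bound \cite[Theorem 2.10]{L}. The induction on $J$ and the use of $q$ in Case 1 below are taken from that proof. A torus action replaces its appeal to minimal degenerations, and also gives the complete intersection property, first proved in \cite{RZ2}. This theorem is not needed in Section \ref{sec:rat}.

\begin{theorem}\label{thm:bound}
Let $Q$ be Dynkin. If $Q$ is of type $\mathbb A$, or if $\lambda_i\geq2$ for all $i$, then each $\Z_J$ is a reduced complete intersection of codimension $|J|$.
\end{theorem}

\begin{proof}
It suffices to show that the $df_j$, $j\in J$, are independent at a general point of each component of $\Z_J$. We use induction on $|J|$, the case $J=\emptyset$ being trivial. A component is the closure of the orbit of some $X=X_1\oplus\dots\oplus X_s$, with the $X_u$ indecomposable. Choose complements to the image of $d^X_X$ in the blocks $C^1(X_v,X_u)$, and let
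\[L\cong\bigoplus_{u\neq v}\Ext(X_v,X_u)\]
be their sum. It is non-zero, since $X\not\cong T$. The torus $(k^\times)^s$ that scales the summands fixes $X$ and acts on the block $\Ext(X_v,X_u)$ with weight $\epsilon_u-\epsilon_v$. The polynomials $F_j(\xi)=f_j(X+\xi)$ on $L$ are semi-invariant under this torus, say $F_j(z\xi)=z^{\sigma_j}F_j(\xi)$.

The map $G\times L\to\Rep(Q,\alpha)$, $(g,\xi)\mapsto g(X+\xi)$, is smooth at $(1,0)$ and pulls $f_j$ back to a unit times $F_j$. The choice of $X$ and the induction hypothesis therefore give:
\begin{itemize}
\item[(1)] $0$ is an isolated common zero of the $F_j$, $j\in J$;
\item[(2)] for $I\subsetneq J$, each component through $0$ of the zero set of the $F_j$, $j\in I$, has codimension $|I|$ in $L$, and these $F_j$ have independent differentials at its general point.
\end{itemize}

\emph{Case 1: $L$ has one weight.} Then $X=A\oplus B\oplus R$, where $A\not\cong B$ are indecomposable and $\Ext(X,X)=\Ext(B,A)$. In type $\mathbb A$ this space is a line, so the component is a hypersurface. As the $f_j$ are irreducible and pairwise non-proportional, $|J|=1$ and we are done.

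Otherwise $\lambda\geq2$. Since $X+L$ meets the dense orbit, $T\cong C\oplus R$ with $\dv(C)=\dv(A)+\dv(B)$. As $\Ext(C,C)=0$,
\[\dim\End(C)=q(\dv(A)+\dv(B))=4-q(\dv(A)-\dv(B))\leq3.\]
So $C$ has no repeated summand, and every $T_i$ is a summand of $R$. Hence $\Ext(T,X)=0$, which rules out (i) in Proposition \ref{prop:good}. The orbit of $X$ has codimension at most $|J|$, which rules out (ii). So $X$ is $J$-good and we are done.

\emph{Case 2: $L$ has several weights.} For each weight $\chi$, let $J_\chi$ be the set of $j\in J$ such that $F_j$ is not identically zero on the weight space $L_\chi$. For such $j$, the restriction is homogeneous of some degree $n_j\geq1$, and $\sigma_j=n_j\chi$. So the sets $J_\chi$ are disjoint, and $|J_\chi|\geq\dim L_\chi$ by (1). Fix a weight $\psi$ and put $I=J\setminus J_\psi$. The $F_j$ with $j\in I$ vanish on $L_\psi$, so (2) gives
\[\operatorname{codim}_LL_\psi\geq|I|\geq\sum_{\chi\neq\psi}|J_\chi|\geq\sum_{\chi\neq\psi}\dim L_\chi=\operatorname{codim}_LL_\psi.\]
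Thus equality holds throughout, and $L_\psi$ is a component as in (2).

Take $j\in J_\chi$ with $\chi=\epsilon_u-\epsilon_v\neq\psi$. By (2), some partial derivative of $F_j$ is non-zero on $L_\psi$. Hence $n_j\chi=\chi'+e\psi$ for a weight $\chi'$ of $L$ and some $e\in\nat$. Since $\psi\neq\chi$, we have $\psi_u\leq0$ or $\psi_v\geq0$, and comparing that coordinate gives $n_j=1$.

As $\psi$ was arbitrary, the sets $J_\chi$ partition $J$, and for every $\chi$ the $F_j$ with $j\in J_\chi$ restrict to a basis of linear forms on $L_\chi$. They vanish on the other weight spaces. So the $dF_j$, $j\in J$, are independent at $0$, and the $df_j$ are independent at $X$.
\end{proof}

\section{Discriminants and rational singularities}\label{sec:rat}

Assume now that $\operatorname{char}k=0$. Let $Z\subset\Rep(Q,\alpha)$ be an orbit closure of codimension $1$. By Section \ref{sec:pre}, its ideal is generated by $f=c(-,S)$ for a simple object $S$ of $T^\perp$. Put $\beta=\dv(S)$, so that $\langle\alpha,\beta\rangle=0$ and $q(\beta)=1$.

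We recall Kempf's criterion \cite[p.~50]{KKMS}, a consequence of Grauert--Riemenschneider vanishing and duality.

\begin{theorem}\label{thm:kempf}
Let $\pi:Y\to Z$ be a resolution of a Cohen--Macaulay variety in characteristic $0$. Then $Z$ is normal with rational singularities if and only if the natural inclusion $\pi_*\omega_Y\subset\omega_Z$ is an equality.
\end{theorem}

For our hypersurface, $\omega_Z$ is generated by the residue $\eta$ of $dx/f$, where $dx$ is a constant volume form on $\Rep(Q,\alpha)$. So the criterion asks that the rational form $\pi^*\eta$ be regular.

We compare two polynomials in $M\in\Rep(Q,\beta)$. One is $c(T,M)$. The other is the \emph{discriminant} of \cite{BM},
\[\Delta(M)=\det\big(d^M_M:\ C^0(M,M)/k\cdot\mathrm{id}\longrightarrow C^1(M,M)\big).\]
The matrix is square because $q(\beta)=1$. Both polynomials are non-zero on the orbit of $S$, and $\deg\Delta=\dim\Rep(Q,\beta)$. Part (b) of the next lemma is due to Buchweitz and Mond \cite{BM}; we include a proof.

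\begin{lemma}\label{lem:disc}
\begin{itemize}
\item[(a)] Every irreducible factor of $\Delta$ divides $c(T,-)$.
\item[(b)] If $Q$ is Dynkin, then $\Delta$ is square-free.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $c(T,M)\neq0$, that is, $M\in T^\perp$. Since $\langle\beta,\beta\rangle>0$, there is a non-zero map $S\to M$. It is injective because $S$ is simple in $T^\perp$. So $M\cong S$ and $\Delta(M)\neq0$. Now apply the Nullstellensatz.

(b) Each component of $\{\Delta=0\}$ is the closure of the orbit of some $M$ with $\dim\Ext(M,M)=1$, hence with $\dim\End(M)=2$. So $M=A\oplus B$ with $A,B$ indecomposable, and we may assume that $\Ext(M,M)$ is spanned by the class of some $\xi\in C^1(B,A)$. At $M$, the kernel of the matrix defining $\Delta$ is spanned by $\mathrm{id}_A$, and the derivative of this matrix in the direction $\xi$ sends $\mathrm{id}_A$ to $\xi$. By Lemma \ref{lem:det}, $d\Delta\neq0$ at $M$.
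\end{proof}

\begin{proposition}\label{prop:ratio}
Assume $\lambda+\mu\geq2$. Then $Z$ is normal with rational singularities if and only if $\Delta$ divides $c(T,-)$.
\end{proposition}

\begin{proof}
Take $Y=Y_\beta=G\times_PE$ as in Section \ref{sec:pre}. By Proposition \ref{prop:good}, a general $X\in Z$ has only one non-zero map to $S$ up to scalars, and this map is surjective. The points of $Y$ whose quotient is isomorphic to $S$ form a dense open set, since $\Ext(S,S)=0$. This set maps into $Z$ and has exactly one point over a general $X$. So $\pi:Y\to Z$ is a resolution. As $G$ has a dense orbit in $Z$, it has one in $Y$, and $P$ has one in $E$.

Along the fiber $E$ of $Y\to G/P$, the bundle $\omega_Y$ is trivialized by a constant section $\nu\in\det E^*\otimes\det(\mathfrak g/\mathfrak p)^*$. The divisor of $\pi^*\eta$ is $G$-stable. Hence along $E$ we can write $\pi^*\eta=h\nu$ with $h$ a non-zero rational function on $E$, and $\pi^*\eta$ is regular if and only if $h$ is. By Theorem \ref{thm:kempf}, it remains to prove that, up to a non-zero constant,
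\begin{equation}\label{eq:ratio}
h(X)=\frac{c(T,\overline X)}{\Delta(\overline X)}.
\end{equation}
Since $P$ has a dense orbit in $E$, it is enough to check that both sides transform under $P$ by the same character.

For graded automorphisms $u$ of $V$ and $v$ of $W$, let $\theta(u,v)$ be the determinant of $\phi\mapsto v\phi u^{-1}$ on $C^1(V,W)$, divided by its determinant on $C^0(V,W)$. Then
\[c(uV,vW)=\theta(u,v)\,c(V,W),\qquad\Delta(vM)=\theta(v,v)\,\Delta(M).\]
Also $\theta(u,v)=\theta(u,1)\theta(1,v)$, and if one argument is block triangular, then $\theta$ is the product of its values on the diagonal blocks. We write $1_\gamma$ for the identity of $\GL(\gamma)$.

Let $p\in P$ have diagonal blocks $u\in\GL(\alpha-\beta)$ and $v\in\GL(\beta)$. Pulling back by $p$ multiplies $\eta$ by $\det(p|_{\Rep(Q,\alpha)})/\theta(p,1_\beta)$, and $\nu$ by $\det(p|_E)\det(p|_{\mathfrak g/\mathfrak p})$. So (\ref{eq:blocks}) gives
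\[\frac{h(pX)}{h(X)}=\frac{\theta(u,v)}{\theta(p,1_\beta)}
=\frac{\theta(u,1_\beta)\,\theta(1_{\alpha-\beta},v)}{\theta(u,1_\beta)\,\theta(v,1_\beta)}
=\frac{\theta(1_\alpha,v)}{\theta(v,v)}.\]
As $\overline{pX}=v\overline X$, this is also the character of the right side of (\ref{eq:ratio}).
\end{proof}

We obtain \cite[Theorem 3.5]{L}.

\begin{theorem}\label{thm:dynkin}
Let $Q$ be a Dynkin quiver and $\alpha$ any dimension vector. Every orbit closure of codimension $1$ in $\Rep(Q,\alpha)$ is normal and has rational singularities.
\end{theorem}

\begin{proof}
Here $\mu=1$, so Proposition \ref{prop:ratio} applies. By Lemma \ref{lem:disc}, $\Delta$ divides $c(T,-)$.
\end{proof}

The next statement is \cite[Theorem 3.7]{L} for extended Dynkin quivers, and \cite[Conjecture 1]{L} in general.

\begin{theorem}\label{thm:any}
Let $Q$ be any quiver without oriented cycles, and $T_1,\dots,T_m$ as in Section \ref{sec:pre}. Let $N$ be the largest of the numbers $2-\mu$ and $\dim\Rep(Q,\dv(S_j))$, $j=1,\dots,r$. If $\lambda_i\geq N$ for all $i$, then every orbit closure of codimension $1$ in $\Rep(Q,\alpha)$ is normal and has rational singularities.
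\end{theorem}

\begin{proof}
Up to a non-zero scalar, $c(T,-)=\prod_ic(T_i,-)^{\lambda_i}$. By Lemma \ref{lem:disc}(a), each irreducible factor of $\Delta$ divides some $c(T_i,-)$, so it occurs in $c(T,-)$ at least $N\geq\deg\Delta$ times. Hence $\Delta$ divides $c(T,-)$, and Proposition \ref{prop:ratio} applies.
\end{proof}

\begin{example}
Take $Q=(1\to2\to3)$ and $\alpha=(1,l+1,1)$ with $l\geq1$. In terms of dimension vectors, $T=(111)\oplus(010)^{\oplus l}$ and $S=(011)$. The hypersurface $Z$ is the quadric $\sum_{i=0}^lx_iy_i=0$, where $x$ and $y$ are the two arrows, and $\pi$ is its blow-up along $\{y=0\}$. The space $\Rep(Q,\beta)$ is a line with coordinate $z$. Up to scalars, $\Delta=z$ and $c(T,-)=z^l$. So (\ref{eq:ratio}) says that $\pi^*\eta$ vanishes to order $l-1$ over $\{y=0\}$, as expected for a center of codimension $l$ in $Z$.
\end{example}

\end{document}
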